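\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{The Identified Set for the Buncher Average\\ Treatment Effect at Kinks and Notches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the identified set for the average treatment effect among bunchers when responses are heterogeneous and rank invariance fails. \citet{goff} bounds a quantile analogue of this parameter sharply under concavity restrictions. He passes to the average effect by adding up to $2M$ to the upper bound, where $M$ limits the local dispersion of effects. I show that his allowance is never sharp when $M>0$, and I find the exact one. The result covers all finite concavity indices and all $M$, with or without stochastic increasingness. Under stochastic increasingness and bi-log-concavity it has a closed form. The cost of relaxing rank invariance turns out to be of order $M^2$, with an explicit constant. The bounds remain valid when bunching is diffuse. At a diffuse kink, under a no-crossing condition, I obtain the exact set as well, using the observed distribution inside the excluded window.
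\end{abstract}

\section{Introduction}

Since \citet{saez}, \citet{chetty} and \citet{kw}, economists have measured responsiveness to incentives from the mass of people who locate at a kink or notch. Turning that mass into a behavioral parameter takes two steps. First, a counterfactual distribution must be extended into a region where it is not observed \citep{bnkl,bms}. Second, if people differ in their responsiveness, one must decide which part of that distribution the bunchers came from.

\citet{goff} studies both steps in a nonparametric choice model. His target is the buncher ATE, the average difference between two counterfactual choices among those who bunch. His Theorem 1 settles the first step: it gives sharp bounds on an average quantile effect when counterfactual CDFs and survival functions satisfy concavity restrictions. That quantile effect equals the buncher ATE under a local form of rank invariance. Without rank invariance, he assumes that the two choices are stochastically increasing in one another and that treatment effects have conditional range at most $M$. He then raises the upper bound by as much as $2M$, and leaves open whether the result is sharp.

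In this paper I solve the two steps jointly and obtain the identified set for the buncher ATE itself. Goff's Theorem 1 is the case $M=0$. For small $M$ the upper endpoint grows like $M^2$. The reason is that only units within $M$ of a boundary of the bunching interval can trade places, there are $O(M)$ of them, and each moves by at most $M$. For a suitable formulation of the heterogeneity bound, this conclusion does not need stochastic increasingness.

Section \ref{sec:model} sets out the choice model and shows that the pairs of counterfactual choices I use are generated by convex preferences. Section \ref{sec:overlap} expresses heterogeneity as overlap between bunchers and non-bunchers. Section \ref{sec:main} gives the identified set. Two facts make it tractable. The least favorable quantile function switches at most once between the two extreme shapes that concavity allows. And the least favorable cases for the two counterfactual choices can be realized in the same population. Section \ref{sec:numbers} illustrates the gain, Appendix \ref{app:error} treats optimization error, and Appendix \ref{app:proofs} contains the proofs.

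The framework, the parameter and the shape restrictions are due to \citet{goff}, and the last build on \citet{dkw} and \citet{lmw}. The bounds of \citet{bms} and \citet{song} concern structural parameters in models with scalar unobserved heterogeneity, and \citet{huang} studies estimation of a common elasticity as the kink shrinks. I also borrow tools from outside the bunching literature. Bounding a subgroup mean by rearrangement is familiar from \citet{hm} and \citet{kc}. The flat conditional probabilities that are extreme under stochastic increasingness appear in \citet{fl}. My joint distributions are Markov products \citep{dno} of ordinal sums of the independence copula, whose monotonicity is studied by \citet{ss}. In the bounds of \citet{kc} and \citet{fl} both marginals are identified. Here they are not, and the heterogeneity bound ties the choice of marginals to the choice of coupling.

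\section{Policy environment and choice model}\label{sec:model}

\subsection{Kinks, notches and potential outcomes}

I use the environment of \citet{goff}. Unit $i$ chooses a cost $z$ and a vector $\mathbf{x}$, and the researcher sees the value $Y_i$ of a continuous function $y_i(\mathbf{x})$. The constraint is $z\ge T_{0i}(\mathbf{x})$ when $y_i(\mathbf{x})\le k$, and $z\ge T_{1i}(\mathbf{x})$ otherwise. Both cost functions are continuous and convex, and $T_{1i}-N_i-T_{0i}$ has the sign of $y_i-k$ for some $N_i\ge0$. There is a pure kink if $N_i=0$ and a notch if $N_i>0$. The potential outcome $Y_{di}$ is the value of $y_i$ chosen when $T_{di}$ applies everywhere. I drop the index $i$ from now on.

\begin{assumption}[CONVEX]
Choices maximize a utility function that is strictly quasiconcave in $(z,\mathbf{x})$ and decreasing in $z$.
\end{assumption}

\begin{assumption}[NOTCH]
There is a $y^I\ge k$ such that a unit with $Y_1>k$ weakly prefers its best option at $y=k$ to its choice under $T_1$ if and only if $Y_1\le y^I$.
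\end{assumption}

At a pure kink NOTCH is automatic, with $y^I=k$. By Lemmas 1 and 2 of \citet{goff}, the two assumptions give $P(Y_0<k,\,Y_1>y^I)=0$ and
\begin{equation}\label{eq:rule}
Y=\begin{cases}Y_0&\text{if }Y_0<k,\\ k&\text{if }Y_0\ge k\text{ and }Y_1\le y^I,\\ Y_1&\text{if }Y_1>y^I.\end{cases}
\end{equation}

\subsection{Parameter of interest and its identified set}

Write $\Delta=Y_0-Y_1$. The buncher ATE is
\[
\Delta^*=\E[\Delta\mid Y_0\ge k,\ Y_1\le y^I].
\]
Everything below also applies with $\ln Y$ as the outcome. At a tax kink $\Delta^*$ is then proportional to an average elasticity.

The \emph{identified set} is the set of values of $\Delta^*$ over all populations of preferences and cost functions that satisfy the stated assumptions and reproduce the distribution of $Y$. The next lemma lets me work directly with the law of $(Y_0,Y_1)$. Its proof adapts the construction of \citet{afriat}.

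\begin{lemma}[rationalizing a pair of choices]\label{lem:rat}
Let the choice be a scalar $y$, with $T_0(y)=\tau_0(y-k)$, $T_1(y)=\tau_1(y-k)+N$ and $\tau_0<\tau_1$. Suppose that either
\begin{enumerate}
\item[(i)] $N=0$, and $y_0>k$ or $y_1<k$ or $y_0=y_1=k$; or
\item[(ii)] $N>0$, $T_1(y_0)>T_0(y_0)$, and $y_0>k$ whenever $y_1>y^I$.
\end{enumerate}
Then some utility function satisfying CONVEX and NOTCH has potential outcomes $(y_0,y_1)$.
\end{lemma}

The inequality $T_1(y_0)>T_0(y_0)$ can always be met by a large enough unit-specific $N$. At a proportional notch, where $N=(\tau_1-\tau_0)k$, it holds for every $y_0>0$.

\section{Heterogeneity as a pair of overlap problems}\label{sec:overlap}

\subsection{Observables}

Let $F,F_0,F_1$ be the CDFs of $Y,Y_0,Y_1$, with quantile functions $Q,Q_0,Q_1$. By \eqref{eq:rule}, $F$ has no mass on $(k,y^I]$, equals $F_0$ below $k$, and equals $F_1$ from $y^I$ on. Put
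\[
a=F(k^-),\qquad b=F(y^I),\qquad \B=b-a,
\]
so that $\B$ is the bunching probability. I suppose throughout that $0<a<b<1$, and that $F$ has one-sided derivatives $f_0,f_1\in(0,\infty)$ as $y\uparrow k$ and $y\downarrow y^I$ respectively.

\begin{assumption}[CONT]
$F_0$ is differentiable at $k$, and $F_1$ is differentiable at $y^I$.
\end{assumption}

These derivatives must equal $f_0$ and $f_1$. The parameter splits into two nonnegative parts and a known constant:
\begin{equation}\label{eq:split}
\Delta^*=J_0+J_1-(y^I-k),\qquad J_0=\E[Y_0-k\mid Y=k],\quad J_1=\E[y^I-Y_1\mid Y=k].
\end{equation}
The reflection $(Y_0,Y_1)\mapsto(-Y_1,-Y_0)$ exchanges the two parts, so most formulas need only be written for $J_0$.

\subsection{Restrictions on the joint distribution}

\begin{assumption}[OVERLAP($M$)]
There are constants $\alpha_0,\alpha_1$ such that, almost surely,
\begin{align*}
Y_1>y^I&\implies Y_0\ge\alpha_0, & Y_1\le y^I&\implies Y_0\le\alpha_0+M,\\
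Y_0<k&\implies Y_1\le\alpha_1, & Y_0\ge k&\implies Y_1\ge\alpha_1-M.
\end{align*}
\end{assumption}

The first line says that the $Y_0$ values of the bunchers overlap by at most $M$ with those of units observed above the threshold. The second says the same of $Y_1$ and units observed below it. The assumption is empty when $M=\infty$. When $M=0$ and the marginals are continuous, bunchers occupy the ranks $[a,b]$ of both distributions, which is Goff's Assumption RANK.

For $M>0$, Goff uses the following two conditions instead.

\begin{assumption}[SI]
There are versions of the conditional distributions for which $P(Y_0\le x\mid Y_1=y)$ and $P(Y_1\le x\mid Y_0=y)$ are nonincreasing in $y$, for every $x$.
\end{assumption}

\begin{assumption}[WIDTH($M$)]
For these versions, the conditional distributions of $\Delta$ given $Y_1=y^I$ and given $Y_0=k$ are each supported in an interval of length $M$.
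\end{assumption}

\begin{lemma}[sufficient conditions for OVERLAP]\label{lem:overlap}
OVERLAP($M$) holds under SI and WIDTH($M$). It also holds, without SI, if $\Delta$ is supported in an interval of length $M$.
\end{lemma}

Goff also considers \emph{affiliation}. To allow for laws without a joint density, I take this to mean that $P(A\times C)P(A'\times C')\ge P(A\times C')P(A'\times C)$ for all intervals $A<A'$ and $C<C'$.

\section{Sharp identification via concavity and overlap}\label{sec:main}

\subsection{Identifying assumption: concavity in quantile form}

Let $\phi_s(x)=(x^s-1)/s$, with $\phi_0=\ln$. A function $G\ge0$ is $s$-concave if $\phi_s\circ G$ is concave. Fix $s,t\in(-\infty,1]$ and $\lambda\in[0,1]$, and set $\bar u=b+\lambda(1-b)$.

\begin{assumption}[BC$_\lambda(s,t)$]
$F_d$ is $s$-concave and $1-F_d$ is $t$-concave on $[k,Q_0(\bar u)]$ for $d=0$, and on $[Q_1((1-\lambda)a),y^I]$ for $d=1$. Neither distribution has an atom at an end of its interval.
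\end{assumption}

The case $\lambda=0$ is Goff's BC$(s,t)$, together with the continuity he assumes at the ends of the bunching intervals. A positive $\lambda$ carries the restriction further, and $\lambda=1$ carries it to the ends of the supports. Bi-log-concavity (BLC) is $s=t=0$. I leave out $s=-\infty$ and $t=-\infty$, for which Goff's upper bound is already infinite under rank invariance.

Let $\C$ be the set of functions $R(u)=\int_a^u q$ on $[a,\bar u]$ such that
\begin{equation}\label{eq:class}
q(a)=1/f_0,\qquad u^{1-s}q(u)\text{ is nondecreasing},\qquad (1-u)^{1-t}q(u)\text{ is nonincreasing}.
\end{equation}
If $\bar u=1$, these conditions apply on $[a,1)$ and $R(1)$ is the limit, possibly infinite. The following is a local version of Theorem 3(iii) of \citet{lmw}.

\begin{lemma}[quantile form]\label{lem:quantile}
Under CONT and BC$_\lambda(s,t)$, the restriction of $Q_0-k$ to $[a,\bar u]$ lies in $\C$. Conversely, suppose that $F_0=F$ below $k$, and that $Q_0-k$ is continuous and strictly increasing on $[a,1)$ with restriction in $\C$. Then $F_0$ satisfies both assumptions.
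\end{lemma}

For $r\in[a,\bar u]$ define $R_r(u)=\int_a^u q_r$, where
\begin{equation}\label{eq:qr}
q_r(u)=\frac1{f_0}\left(\frac{1-a}{1-u\wedge r}\right)^{1-t}\left(\frac{u\wedge r}{u}\right)^{1-s}.
\end{equation}
Each $R_r$ belongs to $\C$. It describes a density that falls as fast as permitted up to rank $r$, and then rises as fast as permitted. By \eqref{eq:class}, every member of $\C$ has a derivative between $q_a$ and $\bar q:=q_{\bar u}$. It therefore lies between the envelopes
\[
R_a(u)=\frac a{f_0}\,\phi_s\!\left(\frac ua\right)\qquad\text{and}\qquad \bar R(u):=R_{\bar u}(u)=-\frac{1-a}{f_0}\,\phi_t\!\left(\frac{1-u}{1-a}\right).
\]

The envelopes suffice under rank invariance. With heterogeneity there is a trade-off. A low density pushes the bunchers' $Y_0$ upward, but it leaves fewer units in an overlap zone of given length. The next lemma reduces this trade-off to the choice of $r$.

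\begin{lemma}[one switch suffices]\label{lem:switch}
Let $R\in\C$ and $a\le\ell<c\le\bar u$. There is an $r\in[a,\bar u]$ such that $R_r\ge R$ on $[a,c]$ and $R_r(c)-R_r(\ell)=R(c)-R(\ell)$.
\end{lemma}

\subsection{The identified set for the buncher ATE}

Let $[\ell,h]$ denote the ranks of $Y_0$ at which bunchers and non-bunchers overlap. Call $(r,\ell,h)$ \emph{feasible} if $r\in[a,\bar u]$, if either $\ell=h=b$ or $a\le\ell<b<h\le1$, and if
\begin{equation}\label{eq:feasible}
R_r(h\wedge\bar u)-R_r(\ell)\le M.
\end{equation}
The least favorable probability of bunching at each rank will be
\begin{equation}\label{eq:weights}
p_{\ell,h}=\begin{cases}\one_{[a,\ell]}+\dfrac{b-\ell}{h-\ell}\,\one_{(\ell,h]}&\text{if SI is assumed},\\[8pt]
\one_{[a,\ell]}+\one_{(h-(b-\ell),\,h]}&\text{if it is not},\end{cases}
\end{equation}
with $p_{b,b}=\one_{[a,b]}$. Let $R_{r,\ell}$ equal $R_r$ on $[a,\bar u]$ and $R_r(\ell)+M$ on $(\bar u,1]$. With the convention $0\cdot\infty=0$, define
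\begin{equation}\label{eq:J}
\underline J_0=\frac1\B\int_a^bR_a,\qquad J(r,\ell,h)=\frac1\B\int_a^hR_{r,\ell}\,p_{\ell,h},\qquad \bar J_0(M)=\sup_{(r,\ell,h)\text{ feasible}}J(r,\ell,h).
\end{equation}
All the integrals are elementary. Define $\underline J_1$ and $\bar J_1(M)$ in the same way after the substitution
\begin{equation}\label{eq:reflect}
(a,b,f_0,s,t)\ \longmapsto\ (1-b,\,1-a,\,f_1,\,t,\,s).
\end{equation}

\begin{theorem}[identified set for the buncher ATE]\label{thm:main}
Fix $M\in[0,\infty]$. Assume CONVEX, NOTCH, CONT, BC$_\lambda(s,t)$ and OVERLAP($M$), with or without SI. Then the identified set for $\Delta^*$ is an interval whose minimum and supremum are
\[
\Delta^L=\underline J_0+\underline J_1-(y^I-k),\qquad \Delta^U(M)=\bar J_0(M)+\bar J_1(M)-(y^I-k).
\]
Under SI, the set is unchanged if one also imposes WIDTH($M$), affiliation, or both.
\end{theorem}

At $M=0$, \eqref{eq:feasible} forces $\ell=h=b$, so $\bar J_0(0)=\B^{-1}\int_a^b\bar R$. The endpoints $\Delta^L$ and $\Delta^U(0)$ are then the bounds in Theorem 1 of \citet{goff}. The cost of heterogeneity on side $d$ is $\Pi_d=\bar J_d(M)-\bar J_d(0)$. To describe it, let
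\[
H(\ell)=\int_\ell^b\{M+\bar R(\ell)-\bar R(u)\}\,du .
\]
In the next two corollaries, statements about $\Pi_0$ and $\bar J_0$ carry over to $\Pi_1$ and $\bar J_1$ through \eqref{eq:reflect}.

\begin{corollary}[explicit forms]\label{cor:explicit}
Let $M<\infty$.
\begin{enumerate}
\item With or without SI, $\Pi_0\le f_0M^2/(2\B)$, and $\Pi_0\le M-\B/(2f_0)$ when $M\ge\B/f_0$. In particular,
\[
\Delta^*\le\Delta^U(0)+\frac{f_0+f_1}{2\B}\,M^2 .
\]
\item Under SI,
\[
\Pi_0\le\frac{1-b}{\B}\max_{\ell\in[a,b]}\frac{H(\ell)}{1-\ell},
\]
with equality if $\lambda=0$ and $t\ge0$.
\item Under SI and local BLC ($\lambda=s=t=0$), $\Delta^U(M)=\Delta^U(0)+\rho(1-b,f_0)+\rho(a,f_1)$, where
\begin{equation}\label{eq:rho}
\rho(A,f)=\frac A\B\int_0^M\min\left\{1-\exp\left(-\frac{fx}{A+\B}\right),\ \frac{\B}{A+\B}\right\}dx .
\end{equation}
\end{enumerate}
\end{corollary}

By Lemma \ref{lem:overlap} and the last sentence of Theorem \ref{thm:main}, item 3 is the exact upper endpoint under the assumptions of Goff's leading case, item 1 of his Corollary 1.

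\begin{corollary}[small and unlimited heterogeneity]\label{cor:limits}\leavevmode
\begin{enumerate}
\item Let $\bar f=f_0\{(1-b)/(1-a)\}^{1-t}$. As $M\downarrow0$,
\[
\Pi_0=(\kappa+o(1))\,\frac{\bar fM^2}{\B},\qquad \kappa=\begin{cases}1/2&\text{if }\lambda=0,\text{ with or without SI},\\ 1/4&\text{if }\lambda>0,\text{ without SI},\\ 1/8&\text{if }\lambda>0,\text{ with SI}.\end{cases}
\]
\item Let $M=\infty$. If $\lambda<1$ or $t\le-1$, then $\bar J_0=\infty$. Otherwise $\bar J_0$ equals $(1-a)/\{(1+t)f_0\}$ with SI, and $\B^{-1}\int_{1-\B}^1\bar R$ without it.
\end{enumerate}
\end{corollary}

\noindent\textit{Relation to earlier bounds.} Under SI and WIDTH($M$), Proposition 4 of \citet{goff} allows
\[
M\left(\min\left\{\frac{b(1-b)}\B,1\right\}+\min\left\{\frac{a(1-a)}\B,1\right\}\right)
\]
for heterogeneity. Under affiliation, his proof lowers this to $M\{(1-b)/(1-a)+a/b\}$. Since $H(\ell)<(b-\ell)M$ for $\ell<b$, item 2 of Corollary \ref{cor:explicit} shows that $\Pi_0+\Pi_1$ is strictly below even the second allowance for every $M\in(0,\infty)$, under SI alone. The ratio of the exact allowance to either one tends to zero with $M$.

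Item 2 of Corollary \ref{cor:limits} shows that the bound reached in the proof of his Proposition 5, which uses tail concavity in place of $M$, is sharp.\footnote{That bound is $\frac{1-a}{(1+t)f_0}+\frac{b}{(1+s)f_1}-(y^I-k)$, for $s,t>-1$. The last term has the opposite sign in the displayed statement of that proposition.} It also shows that some restriction on heterogeneity or on the tails is unavoidable: with $\lambda<1$ and $M=\infty$ the identified set is unbounded above, even under affiliation.

\medskip
\noindent\textit{Scope of sharpness.} By Lemma \ref{lem:rat}, the identified set does not shrink if the researcher knows that costs follow a particular linear tax kink. The same is true of a known linear notch, provided that $T_1>T_0$ at all observed choices. Further assumptions could shrink it. In particular, I do not impose $Y_0\ge Y_1$, nonnegative outcomes, or a bound on the range of $\Delta$ over the whole population, and the least favorable populations may violate all three.

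\section{A numerical illustration}\label{sec:numbers}

Consider a hypothetical kink with $a=0.475$, $\B=0.05$ and $f_0=f_1=1/40{,}000$ per dollar. The usual ratio of bunching mass to density is \$2,000. Under local BLC the lower endpoint is \$1,933 for every $M$. Table \ref{tab} compares upper bounds under SI and WIDTH($M$). At $M=500$, Goff's interval has width \$1,133 and the identified set has width \$246.

\begin{table}[h]
\centering
\begin{tabular}{lrrrrrr}
\toprule
$M$ & 0 & 250 & 500 & 1,000 & 2,000 & 4,000\\
\midrule
\citet{goff}, Corollary 1 & 2,067 & 2,567 & 3,067 & 4,067 & 6,067 & 10,067\\
\citet{goff}, adding affiliation & 2,067 & 2,519 & 2,971 & 3,876 & 5,686 & 9,305\\
Exact endpoint, from \eqref{eq:rho} & 2,067 & 2,095 & 2,179 & 2,512 & 3,820 & 7,435\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the buncher ATE, in dollars.}\label{tab}
\end{table}

\appendix

\section{Diffuse bunching from optimization error}\label{app:error}

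Following Appendix A of \citet{goff}, let CONVEX and NOTCH apply to intended choices $Y^*,Y_0^*,Y_1^*$, and let $Y=Y^*+\epsilon$ and $Y_d=Y_d^*+\epsilon$. The error satisfies $-\epsilon_l<\epsilon<\epsilon_u$ for known $\epsilon_l,\epsilon_u>0$, and may depend on preferences in any way. Then \eqref{eq:rule} holds with $k+\epsilon$ and $y^I+\epsilon$ in place of $k$ and $y^I$.

Define the window by $y_L=k-\epsilon_l$ and $y_U=y^I+\epsilon_u$, and suppose that $F$ is continuous at both ends. In this appendix $(y_L,y_U)$ replaces $(k,y^I)$ in the definitions of $a,b,f_0,f_1$, in CONT, BC and OVERLAP, and in the parameter. The latter becomes Goff's
\[
\Delta^*=\E[\Delta\mid Y_0\ge y_L,\ Y_1\le y_U].
\]

His Theorem 2 uses the window only through its total mass. Under the following condition, the distribution inside the window is informative too.

\begin{assumption}[NOCROSS]
$P(Y_0<y<Y_1)=0$ for every $y\in(y_L,y_U)$.
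\end{assumption}

Without errors, revealed preference gives this restriction at the kink itself. NOCROSS extends it to every position that the effective kink $k+\epsilon$ can take. It holds whenever treatment effects are nonnegative.

Let $O_0(u)=Q(u)-y_L$ for $u\in[a,b]$, and define
\[
\underline J_0^O=\min\left\{\frac1\B\int_a^bR\ :\ R\in\C,\ R\ge O_0\text{ on }[a,b]\right\}.
\]
This is a linear program in $q$. Let $\bar J_0^O(M)$ be the supremum in \eqref{eq:J} over those feasible triples that also satisfy
\begin{equation}\label{eq:obstacle}
R_r\ge O_0\text{ on }[a,b],\qquad R_r(\ell)\ge O_0(b).
\end{equation}
Define $\underline J_1^O$ and $\bar J_1^O(M)$ through \eqref{eq:reflect}, with $O_1(u)=y_U-Q(1-u)$ in place of $O_0$.

\begin{theorem}[diffuse bunching]\label{thm:error}
In this model assume CONT, BC$_\lambda(s,t)$ and OVERLAP($M$), with or without SI for $(Y_0,Y_1)$.
\begin{enumerate}
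\item At a kink or a notch, $\Delta^L\le\Delta^*\le\Delta^U(M)$, with the endpoints of Theorem \ref{thm:main} evaluated at $(y_L,y_U)$.
\item At a kink, let $F$ be strictly increasing on $[y_L,y_U]$ and add NOCROSS. The identified set is nonempty if and only if, on each side $d$, the envelope $\bar R$ lies weakly above $O_d$. It is then an interval with
\[
\text{minimum }\ \underline J_0^O+\underline J_1^O-(y_U-y_L),\qquad \text{supremum }\ \bar J_0^O(M)+\bar J_1^O(M)-(y_U-y_L).
\]
\end{enumerate}
\end{theorem}

Suppose that $\Delta$ has range $M_\Delta$ in the population. By Lemma \ref{lem:overlap}, part 1 then applies with $M=M_\Delta$. Goff's allowance for this case is $2M_\Delta$, and requires SI of intended choices. Item 1 of Corollary \ref{cor:explicit} gives an allowance that is strictly smaller for $M_\Delta>0$, is quadratic near zero, and needs no SI.

\begin{corollary}[what the window adds]\label{cor:window}
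In part 2 of Theorem \ref{thm:error}, suppose that the set is nonempty.
\begin{enumerate}
\item Its minimum is nonnegative. It is zero if and only if $F$ is differentiable at $y_L$ and $y_U$ and, between them, $F$ is $s$-concave and $1-F$ is $t$-concave. It strictly exceeds $\Delta^L$ unless the lower envelope lies weakly above $O_d$ on both sides.
\item Under SI and local BLC with $M<\infty$, its supremum is given by item 3 of Corollary \ref{cor:explicit}, with the second term of the minimum in \eqref{eq:rho} replaced by
\[
1-\frac A{A+\B}\exp\left(\frac{f\cdot(y_U-y_L)}{A+\B}\right).
\]
\end{enumerate}
\end{corollary}

The sharp lower bound thus detects any violation of the shape restriction within the window. If $M\le\bar R(b)-(y_U-y_L)$ on both sides, the replacement in item 2 has no effect. The upper bound of part 1 is then sharp with or without NOCROSS. I do not obtain the exact set for a diffuse notch, or in general for a diffuse kink without NOCROSS. In those cases part 1 is an outer bound.

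\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:rat}}

Write $x_j=(T_j(y_j),y_j)$ and $x_k=(0,k)$ for points $(z,y)$. For $\gamma>0$ let
\[
v_j(z,y)=T_j(y)-z-\gamma(y-y_j)^2.
\]
On the budget set $z\ge T_j(y)$ we have $v_j\le0$, with equality only at $x_j$.

Suppose first that $T_1(y_0)>T_0(y_0)$. This covers (ii), and the case $y_0>k$ of (i). Take $\gamma$ so small that $c:=v_1(x_0)>0$ and, if $N>0$, also $v_1(x_k)=N-\gamma(k-y_1)^2>0$. Take $\delta>0$ so small that $c+\delta v_0$ is positive at $x_1$ and $x_k$. Let utility be $v=\min\{c+\delta v_0,v_1\}$. Then $v(x_0)=c$ and $v(x_1)=0$, so $x_j$ is the unique maximizer under $T_j$.

If $N>0$ then $v(x_k)>v(x_1)$, which agrees with NOTCH when $y_1\le y^I$. When $N>0$ and $y_1>y^I$, we have $\min\{y_0,y_1\}>k$. In that case subtract $L(\min\{y_0,y_1\}-y)_+$ from $v$. This leaves the values at $x_0,x_1$ unchanged, raises no other value, and makes $v(x_k)<0$ for large $L$.

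In either case $v$ is strictly decreasing in $z$, and strictly concave along every segment on which $y$ varies. It is therefore strictly quasiconcave.

If $N=0$ and $y_1<k$, then $T_0(y_1)>T_1(y_1)$, and the same construction applies with the indices exchanged. If $y_0=y_1=k$, take $v=-z-(y-k)^2-L|y-k|$ with $L>\max_j|\tau_j|$. \qed

\subsection{Proof of Lemma \ref{lem:overlap}}

By WIDTH($M$), the law of $Y_0$ given $Y_1=y^I$ is supported in some $[\alpha_0,\alpha_0+M]$. By SI, the law given $Y_1=y$ has no mass below $\alpha_0$ when $y>y^I$, and none above $\alpha_0+M$ when $y\le y^I$. This is the first line of OVERLAP($M$), and the second is symmetric. If instead $\Delta\in[m,m+M]$ almost surely, take $\alpha_0=y^I+m$ and $\alpha_1=k-m$. \qed

\subsection{Proof of Lemma \ref{lem:quantile}}

On $[k,Q_0(\bar u)]$ the function $\phi_s\circ F_0$ is concave, so $F_0$ is continuous there. The function $\phi_t\circ(1-F_0)$ is concave with a negative slope at $k$, so $F_0$ is strictly increasing. Hence $Q_0$ is its inverse on $[a,\bar u]$.

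The inverse of an increasing concave function is convex, and the inverse of a decreasing concave function is concave. Thus $Q_0(u)$ is a convex function of $\phi_s(u)$ and a concave function of $\phi_t(1-u)$. If $q$ is the right derivative of $Q_0$, the respective slopes are $u^{1-s}q(u)$ and $-(1-u)^{1-t}q(u)$. This gives \eqref{eq:class}, with $q(a)=1/f_0$ by CONT.

Conditions \eqref{eq:class} make $q$ positive and $\ln q$ Lipschitz on each compact subinterval of $[a,\bar u]\cap[a,1)$, with a constant that does not depend on $q$. Each step above can therefore be reversed, which proves the converse. \qed

\subsection{Proof of Lemma \ref{lem:switch}}

Let $q=R'$. If $R(c)=\infty$, then $c=1$ and $r=1$ works. Otherwise, note that $q_a\le q\le q_c$ on $[a,c)$, and that $r\mapsto\int_\ell^cq_r$ is nondecreasing and continuous (by monotone convergence at $r=1$). So there is an $r\in[a,c]$ with $\int_\ell^cq_r=\int_\ell^cq$.

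On $[a,r)$ we have $q\le\bar q=q_r$. On $[r,c)$ the product $u^{1-s}q_r(u)$ is constant, so $q/q_r$ is nondecreasing. Hence there is a $u_0\le c$ such that $q\le q_r$ before $u_0$ and $q>q_r$ after it. Equality of the two integrals forces $u_0\ge\ell$.

The difference $D=R_r-R$ starts at zero, is nondecreasing up to $u_0$, and is nonincreasing afterwards. Since $D(c)=D(\ell)\ge0$, it is nonnegative on all of $[a,c]$. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:error}}

I prove the two theorems together. For Theorem \ref{thm:main}, put $(y_L,y_U)=(k,y^I)$. For Theorem \ref{thm:main} and part 1 of Theorem \ref{thm:error}, put $O_0=O_1=0$. Then \eqref{eq:obstacle} is no restriction, $\underline J_d^O=\underline J_d$ and $\bar J_d^O=\bar J_d$.

In every case the observation rule gives $F_0=F$ below $y_L$, $F_1=F$ from $y_U$ on, and $P(Y_0<y_L,Y_1>y_U)=0$. The decomposition \eqref{eq:split} holds with the window in place of $(k,y^I)$ and with conditioning event $\{Y_0\ge y_L,Y_1\le y_U\}$. The reflection $(Y_0,Y_1)\mapsto(-Y_1,-Y_0)$ preserves the distributional assumptions under \eqref{eq:reflect}, so I give the one-sided arguments for $d=0$ only.

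\medskip
\noindent\textbf{Step 1: consequences of NOCROSS.} This step concerns part 2 of Theorem \ref{thm:error}. Applying NOCROSS at rational $y$ shows that, almost surely, no point of $(y_L,y_U)$ lies strictly between a smaller $Y_0$ and a larger $Y_1$. In particular $Y_0\ge y_U$ on $\{Y_1>y_U\}$.

Next suppose that $Y_0<y_U$ and $Y>Y_0$. The observation rule then gives $Y=Y_1>k+\epsilon>y_L$, so $(Y_0,Y_1)$ meets the window. This event has probability zero. Hence $F_0\le F$ below $y_U$, and so $Q_0-y_L\ge O_0$ on $[a,b]$.

\medskip
\noindent\textbf{Step 2: validity.} I use two standard facts. Let $g\ge0$ be nondecreasing on an interval $I$, and let $0\le p\le1$ with $\int_Ip=x$. First, $\int_Igp$ lies between the integrals of $g$ over the leftmost and the rightmost subintervals of length $x$. Second, if $p$ is nonincreasing, then $\int_Igp\le(x/|I|)\int_Ig$ by Chebyshev's integral inequality.

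Let $R=Q_0-y_L$ and $p(u)=P(Y_1\le y_U\mid Y_0=Q_0(u))$. Then $p=1$ a.e.\ on $(0,a)$, $\int_0^1p=b$, and
\[
J_0=\frac1\B\int_a^1Rp.
\]
Under SI, $p$ is nonincreasing. By Lemma \ref{lem:quantile} and Step 1, $R$ restricts to a member of $\C$ with $R\ge O_0$ on $[a,b]$. The first fact gives $J_0\ge\B^{-1}\int_a^bR\ge\underline J_0^O$. The minimum defining $\underline J_0^O$ is attained by the Arzel\`a--Ascoli theorem, because the functions $q$ are uniformly bounded and equicontinuous on $[a,b]$.

For the upper bound, raise $\alpha_0$ to the essential infimum of $Y_0$ on $\{Y_1>y_U\}$. OVERLAP($M$) still holds, and $\alpha_0\ge y_L+O_0(b)$. Put
\[
\ell=P(Y_0<\alpha_0),\qquad h=P(Y_0\le\alpha_0+M).
\]
Then $p=1$ a.e.\ on $(0,\ell)$ and $p=0$ a.e.\ on $(h,1)$, so $a\le\ell\le b\le h$.

If $\ell=b$ or $h=b$, then $p=\one_{(0,b)}$ a.e., and $J_0\le J(\bar u,b,b)$. This triple is feasible and satisfies \eqref{eq:obstacle}.

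Otherwise $Q_0(u)\in[\alpha_0,\alpha_0+M]$ for $u\in(\ell,h)$. Since $\ell<\bar u$, the function $Q_0$ is right-continuous at $\ell$. Hence $R(\ell)\ge O_0(b)$ and $R\le R(\ell)+M$ on $(\ell,h)$. The two facts, applied on $(\ell,h)$ where $p$ has mass $b-\ell$, give
\[
\B J_0\le\int_a^hR\,p_{\ell,h}.
\]
Now apply Lemma \ref{lem:switch} with $c=h\wedge\bar u$. The resulting triple $(r,\ell,h)$ satisfies \eqref{eq:feasible} and \eqref{eq:obstacle}. Moreover $R\le R_r$ on $[a,c]$, and $R\le R(\ell)+M\le R_r(\ell)+M$ on $(\bar u,h)$. Therefore $J_0\le J(r,\ell,h)\le\bar J_0^O(M)$.

This proves that all the bounds are valid, including part 1 of Theorem \ref{thm:error}. It also shows that $\bar R\ge O_d$ is necessary in part 2.

\medskip
\noindent\textbf{Step 3: one-sided plans.} Suppose now that $\bar R\ge O_d$ on both sides. A \emph{plan} is a triple $(R,\ell,h)$ with the following properties:
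\begin{itemize}
\item $R$ has a continuous positive derivative on $[a,1)$, restricts to a member of $\C$, and satisfies $R\ge O_0$ on $[a,b]$;
\item either $\ell=h=b$ or $a<\ell<b<h<1$;
\item $R(h)-R(\ell)\le M$ and $R(\ell)\ge O_0(b)$.
\end{itemize}
Its \emph{value} is $\B^{-1}\int_a^hR\,p_{\ell,h}$. I claim that the values of plans form an interval that contains $\underline J_0^O$ and has supremum at least $\bar J_0^O(M)$.

Every member of $\C$ lying above $O_0$ gives a plan with $\ell=h=b$, on extending it linearly beyond $\bar u$. These plans form a convex set. Their values therefore form an interval, which contains $\underline J_0^O$ and each $J(r,b,b)$ allowed by \eqref{eq:obstacle}. Any other plan can be joined to one of them by moving $(\ell,h)$ linearly to $(b,b)$. The constraints persist along the way and the value varies continuously. So the set of all values is an interval.

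Now take a feasible $(r,\ell,h)$ that satisfies \eqref{eq:obstacle} and has $\ell<b<h$. Choose $\ell_n\downarrow\ell$ and $h_n\uparrow h$ strictly, with $\ell_n<b<h_n$. Then $R_r(h_n\wedge\bar u)<R_r(\ell_n)+M$. We can thus extend $R_r$ beyond $\bar u$ to functions $R^n$, with continuous positive derivatives, such that
\[
R^n(h_n)\le R_r(\ell_n)+M\qquad\text{and}\qquad R^n\to R_r(\ell)+M\text{ pointwise on }(\bar u,h).
\]
Each $(R^n,\ell_n,h_n)$ is a plan. By Fatou's lemma, the lower limit of their values is at least $J(r,\ell,h)$. This proves the claim.

\medskip
\noindent\textbf{Step 4: combining two plans.} Take any plan $(R^0,\ell,h)$ for side 0 and any plan, with function $R^1$, for side 1. Let $W$ be uniform on $(0,1)$, and define $U$ as follows.
\begin{itemize}
\item If $W\notin(\ell,h]$, put $U=W$.
\item If $W\in(\ell,h]$ and SI is assumed, draw $U$ afresh, uniformly on $(\ell,h]$.
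\item If $W\in(\ell,h]$ and SI is not assumed, put $U=W+(h-b)$ when $W\le b$, and $U=W-(b-\ell)$ when $W>b$.
\end{itemize}
Then $U$ is uniform, and $P(a\le W\le b\mid U=u)=p_{\ell,h}(u)$ for a.e.\ $u$. Obtain $1-V$ from $1-W$ by the same rule, using the plan for side 1 and independent randomness. Set
\[
Y_0=\begin{cases}Q(U)&\text{if }U<a,\\ y_L+R^0(U)&\text{if }U\ge a,\end{cases}\qquad
Y_1=\begin{cases}y_U-R^1(1-V)&\text{if }V\le b,\\ Q(V)&\text{if }V>b.\end{cases}
\]
CONT and BC$_\lambda(s,t)$ hold by Lemma \ref{lem:quantile}.

The block of ranks on which $U$ may differ from $W$ lies strictly above $a$. The block on which $V$ may differ from $W$ lies strictly below $b$. So, even if the two blocks intersect,
\begin{equation}\label{eq:events}
\{Y_0<y_L\}=\{W<a\},\qquad\{Y_1>y_U\}=\{W>b\}.
\end{equation}
On the first event $Y_0=Q(W)$, and on the second $Y_1=Q(W)$. The target population is $\{a\le W\le b\}$, and $J_0,J_1$ equal the values of the two plans.

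Since $W>b$ implies $U\ge\ell$, and $W\le b$ implies $U\le h$, the first line of OVERLAP($M$) holds with $\alpha_0=y_L+R^0(\ell)$. The second is symmetric.

It remains to check the dependence conditions when SI is assumed. Let $\pi_0(w,\cdot)$ and $\pi_1(w,\cdot)$ be the laws of $U$ and $V$ given $W=w$.

\emph{SI.} Each kernel is stochastically increasing in $w$, and the pairs $(U,W)$ and $(V,W)$ are exchangeable. The law of $V$ given $U$ is thus $\pi_0$ followed by $\pi_1$, and the law of $U$ given $V$ is $\pi_1$ followed by $\pi_0$. Compositions of stochastically increasing kernels are stochastically increasing, and nondecreasing transformations of $U$ and $V$ preserve this property.

\emph{WIDTH.} If $V$ is close to $b$, then $W=V$. Given such a $V$, either $U$ is uniform on $(\ell,h]$ or, if $\ell=h=b$, it equals $V$. The conditional range of $Y_0$ is therefore at most $R^0(h)-R^0(\ell)\le M$. The other side is symmetric.

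\emph{Affiliation.} For $w<w'$ and intervals $A<A'$, let
\[
D_j(w,w';A,A')=\pi_j(w,A)\pi_j(w',A')-\pi_j(w,A')\pi_j(w',A).
\]
This is zero if $w$ and $w'$ both lie in the block for side $j$. Otherwise $\pi_j(w,\cdot)$ is concentrated to the left of $\pi_j(w',\cdot)$, and the second product vanishes. So $D_j\ge0$. Expanding the products, as in the composition formula of \citet{karlin}, shows that the law of $(U,V)$ satisfies
\begin{multline*}
P(A\times C)P(A'\times C')-P(A\times C')P(A'\times C)\\
=\iint_{w<w'}D_0(w,w';A,A')\,D_1(w,w';C,C')\,dw\,dw'\ge0.
\end{multline*}
Nondecreasing transformations preserve this inequality too.

\medskip
\noindent\textbf{Step 5: reproducing the data.} For Theorem \ref{thm:main}, \eqref{eq:events} shows that rule \eqref{eq:rule} yields $Y=Q(W)$ almost surely, so $Y$ has distribution $F$. Almost surely, either $W>a$ and $Y_0>k$, or $W<a$ and $Y_1<y^I$. Lemma \ref{lem:rat} therefore supplies preferences, with $N$ taken large enough in the case of a notch.

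For part 2 of Theorem \ref{thm:error}, I first show that
\begin{equation}\label{eq:order}
Y_0\ge\min\{Q(W),y_U\},\qquad Y_1\le\max\{Q(W),y_L\}.
\end{equation}
If $W\notin(\ell,h]$, then $U=W$. The first inequality is then an equality for $W<a$, and follows from $R^0\ge O_0$ for $W\ge a$. If $W\in(\ell,h]$, then $Y_0\ge y_L+R^0(\ell)\ge y_U$. The second inequality is symmetric.

For $y\in(y_L,y_U)$, \eqref{eq:order} shows that $Y_0<y$ implies $Q(W)<y$, and hence $Y_1<y$. So NOCROSS holds.

Let $K=Q(W)$ if $a<W<b$, and $K=k$ otherwise. Put $\epsilon=K-k$, which lies in $(-\epsilon_l,\epsilon_u)$. By \eqref{eq:events} and \eqref{eq:order}, both potential outcomes are below $K$ when $W<a$, both are above $K$ when $W>b$, and $Y_1\le K\le Y_0$ when $a<W<b$. The observation rule again yields $Y=Q(W)$. Finally, the intended choices $(Y_0-\epsilon,Y_1-\epsilon)$ satisfy condition (i) of Lemma \ref{lem:rat}.

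In both settings, then, every pair of plan values is generated by an admissible population. Steps 2 and 3 and the decomposition \eqref{eq:split} complete the proof. \qed

\subsection{Proof of Corollary \ref{cor:explicit}}

\emph{Item 1.} For a feasible triple, $R_{r,\ell}\le\bar R(\ell)+M$ on $(\ell,h]$, where $p_{\ell,h}$ has mass $x=b-\ell$. Hence
\[
\B J(r,\ell,h)\le\int_a^\ell\bar R+x\{\bar R(\ell)+M\}=\B\bar J_0(0)+H(\ell).
\]
Since $\bar q\ge1/f_0$, we have $H(\ell)\le xM-x^2/(2f_0)$. Maximizing over $x\in[0,\B]$ gives the result.

\emph{Item 2.} Take a feasible triple with $\ell<b$. Let $G$ equal $R_r$ on $[\ell,b]$ and $R_r(\ell)+M$ on $(b,1]$. By \eqref{eq:feasible}, $G$ is nondecreasing and dominates $R_{r,\ell}$ on $[\ell,h]$. Its average over $[\ell,h]$ is at most its average over $[\ell,1]$. Using this and then $R_r\le\bar R$,
\begin{equation}\label{eq:relax}
\B J(r,\ell,h)\le\int_a^\ell\bar R+\frac{b-\ell}{1-\ell}\left[\int_\ell^b\bar R+(1-b)\{\bar R(\ell)+M\}\right]=\B\bar J_0(0)+\frac{1-b}{1-\ell}H(\ell).
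\end{equation}
This proves the inequality. If $\lambda=0$, then \eqref{eq:relax} is an equality for the triple $(b,\ell,1)$, which is feasible whenever $\bar R(b)-\bar R(\ell)\le M$.

To see that a maximizer has this property, use $H(\ell)=(b-\ell)M-\int_\ell^b(b-u)\bar q(u)\,du$ to compute
\begin{equation}\label{eq:deriv}
(1-\ell)^2\frac d{d\ell}\frac{H(\ell)}{1-\ell}=(1-b)\{\bar R(b)-\bar R(\ell)-M\}+\int_\ell^b\{(1-\ell)\bar q(\ell)-(1-u)\bar q(u)\}\,du .
\end{equation}
The function $(1-u)\bar q(u)$ is proportional to $(1-u)^t$, so the last integral is nonnegative when $t\ge0$. At a maximizer $\ell<b$ the left side is nonpositive, and therefore $\bar R(b)-\bar R(\ell)\le M$. A maximizer at $\ell=b$ is attained by the triple $(b,b,b)$.

\emph{Item 3.} When $t=0$, $\bar q(u)=\sigma/(1-u)$ with $\sigma=(1-a)/f_0$, and the integral in \eqref{eq:deriv} vanishes. The maximizer thus solves $\bar R(b)-\bar R(\ell)=m$, where $m=\min\{M,\bar R(b)\}$. At this point
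\[
\theta:=\frac{b-\ell}{1-\ell}=1-e^{-m/\sigma},\qquad H(\ell)=(b-\ell)(M-\sigma)+(1-b)m.
\]
Hence
\begin{equation}\label{eq:closed}
\frac{H(\ell)}{1-\ell}=\theta(M-\sigma)+(1-\theta)m=\int_0^M\left(1-e^{-\min\{x,m\}/\sigma}\right)dx .
\end{equation}
Since $1-e^{-\bar R(b)/\sigma}=\B/(1-a)$, this gives $\Pi_0=\rho(1-b,f_0)$. Substitution \eqref{eq:reflect} gives $\Pi_1=\rho(a,f_1)$. \qed

\subsection{Proof of Corollary \ref{cor:limits}}

\emph{Item 1.} The functions $q_r$ are bounded below by $a^{1-s}/f_0$. So, uniformly over feasible triples, $x=b-\ell$ and $x'=(h\wedge\bar u)-b$ are $O(M)$. Write
\[
\B J(r,\ell,h)=\int_a^bR_r+X.
\]
Then $0\le X\le xM=O(M^2)$.

Only triples with $J\ge\bar J_0(0)$ matter, and for these $\int_a^b(\bar R-R_r)=O(M^2)$. This forces $r\wedge b\to b$, unless $s=t=1$, in which case $q_r$ does not depend on $r$. Either way, $q_r=(1+o(1))/\bar f$ uniformly on $[\ell,h\wedge\bar u]$.

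Suppose that $\lambda>0$. Then $h<\bar u$ for small $M$, and \eqref{eq:feasible} gives $x+x'\le(1+o(1))\bar fM$. Relative to $\one_{[\ell,b]}$, the weight $p_{\ell,h}$ moves mass $x$ upward, by $x'/2$ ranks on average under SI and by $x'$ without it. So $X=(1+o(1))xx'/(2\bar f)$ in the first case, and twice that in the second. Since $xx'\le(x+x')^2/4$, this bounds $\B\Pi_0$ as claimed. The bound is approached by $r=\bar u$ and $x=x'=(1-\delta)\bar fM/2$, for arbitrarily small $\delta>0$.

Suppose that $\lambda=0$. Then
\[
X\le\int_\ell^b\{M+R_r(\ell)-R_r(u)\}\,du=xM-(1+o(1))\frac{x^2}{2\bar f}\le(1+o(1))\frac{\bar fM^2}2 .
\]
This is approached by $r=b$, $h=1$ and $x=(1-\delta)\bar fM$. For that triple, $X=H(\ell)$ without SI and $X=H(\ell)(1-b)/(1-\ell)$ with it.

\emph{Item 2.} If $\lambda<1$, the triple $(\bar u,a,1)$ puts positive weight where $R_{r,\ell}=\infty$. If $\lambda=1$, then $R_r\le\bar R$, and the two facts in Step 2 show that $(1,a,1)$ is optimal. Its value is the average of $\bar R$ over $[a,1]$ under SI, and over $[1-\B,1]$ without it. Both are infinite if $t\le-1$. For $t>-1$ the former equals
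\[
\frac1{1-a}\int_a^1(1-u)\bar q(u)\,du=\frac{1-a}{(1+t)f_0}.\qquad\qed
\]

\subsection{Proof of Corollary \ref{cor:window}}

\emph{Item 1.} The averages of $O_0$ and $O_1$ over their domains sum to $y_U-y_L$. The minimum of the identified set is therefore the sum, over the two sides, of the average of $R-O_d$ at a minimizing $R$. It is nonnegative, and vanishes exactly when $O_d$ itself satisfies \eqref{eq:class} on each side. (A function that does so on $[a,b]$ extends linearly to a member of $\C$.) By the proof of Lemma \ref{lem:quantile}, this is the stated condition on $F$.

Every $R\in\C$ is continuous and lies above $R_a$. So $\underline J_0^O=\underline J_0$ if and only if $R_a\ge O_0$, and likewise on side 1.

\emph{Item 2.} Define $\ell_*\in[a,b]$ by $\bar R(\ell_*)=y_U-y_L$. Condition \eqref{eq:obstacle} implies $\ell\ge\ell_*$. Conversely, every $\ell\ge\ell_*$ satisfies it when $r=b$. The proof of items 2 and 3 of Corollary \ref{cor:explicit} now applies with $[\ell_*,b]$ in place of $[a,b]$. It gives \eqref{eq:closed} with $m=\min\{M,\bar R(b)-(y_U-y_L)\}$, which is the stated formula. \qed

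\end{document}
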